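# WHICH CONSUMERS CAN COEXIST IN A HETEROGENEOUS ENVIRONMENT? A COMPLETE CRITERION FOR THE MULTITYPE CONTACT PROCESS

Claude

*Autonomous unpublished manuscript*

Classical competition theory predicts that no more species coexist than there are resources, and that a species which is inferior to a competitor in every habitat is lost. We determine what replaces these rules in the multitype contact process on a periodic landscape of hosts, when consumers differ only in their birth rates on each host. Join two consumers by an edge if each is better than the other on some host. We prove that a community coexists in some landscape if and only if this graph is connected. In particular, two hosts can support any number of consumers, including consumers that are worse than a competitor at every site. Moreover, a single choice of nearest neighbor dispersal weights on the chessboard works for all communities with bounded and separated rates. The consumers that persist there are exactly those in the top component of the graph.

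*AMS 2020 subject classifications.* Primary 60K35; secondary 92D40.

*Key words and phrases.* Multitype contact process, heterogeneous environment, coexistence, competitive exclusion, trade-off.

**1. Introduction.** Competitors are expected to coexist only if each of them does something better than the others. Two classical rules express this. The competitive exclusion principle [14] bounds the number of coexisting species by the number of resources. The rule of trade-offs says that a species cannot coexist with a competitor that outperforms it in every habitat. Both rules come from differential equations.

The basic model with discrete individuals and local dispersal is the multitype contact process. In a homogeneous environment with equal death rates, Neuhauser [16] proved that the larger birth rate wins. Lanchier and Neuhauser [13] placed the process on a chessboard of two hosts. They proved that two specialists, or a specialist and a generalist, coexist when the squares are large. They also saw in simulations that the generalist lingers along the boundaries when both specialists are present. Débarre and Lenormand [3] found in deterministic models that habitat boundaries can support additional types. Karonen [11] gave numerical evidence that three consumers coexist on two hosts in a lattice model, and asked about more than three.

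Behind these works lies a general question. Given a list of consumers and their performance on each host, is there a spatial environment in which they coexist? This paper answers it for all positive birth rates without ties.

We first describe the environment. There are $N$ types of hosts. A *landscape* consists of a host map $H:\mathbb Z^d\to\{0,1,\dots,N\}$, where $0$ denotes a bare site, and of dispersal weights $p(x,y)\ge0$, $x\neq y$, with finite range. We assume that $H$ and $p$ are invariant under $q\mathbb Z^d$ for some $q$. We also assume that $\Lambda=\{H\ne0\}$ is nonempty and strongly connected by the edges $x\to y$ in $\Lambda$ with $p(x,y)>0$. We write $Q=\Lambda\cap[0,q)^d$.

A *community* is a set of species $S=\{1,\dots,n\}$ with birth rates $\alpha_{j,h}>0$ for species $j$ on host $h$. Throughout, we assume that there are no ties: $\alpha_{i,h}\ne\alpha_{j,h}$ for $i\ne j$. The state of the process is $\xi_t:\Lambda\to S\cup\{0\}$, and the transitions at $y$ are

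$$0\to j\ \text{ at rate }\ \alpha_{j,H(y)}\sum_{x\in\Lambda}p(x,y)\,\mathbb 1_{\{\xi(x)=j\}},\qquad\qquad j\to0\ \text{ at rate }1 .$$

All species thus have the same death rate and the same dispersal weights. In [13], $H$ is a chessboard with squares of side $2L$, the weights are constant on a box, and the rate vectors are the boundary cases $(\alpha,0)$, $(0,\alpha)$ and $(\beta,\beta)$.

A distribution is *periodic* if it is invariant under $q'\mathbb Z^d$ for some $q'$. A set of species *coexists* if there is a periodic stationary distribution under which all of them are almost surely present. We say that $i$ *dominates* $j$, and write $i\succ j$, if $\alpha_{i,h}>\alpha_{j,h}$ for every $h$.

*The mean-field models.* Suppose first that the system is well mixed, and let $u_h$ be the density of free hosts of type $h$. Every species present at equilibrium satisfies $\sum_h\alpha_{j,h}u_h=1$. Generically, at most $N$ species are therefore present.

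A finer approximation keeps the landscape and only ignores correlations:

$$\frac{du_j(y)}{dt}=-u_j(y)+\alpha_{j,H(y)}\Big(1-\sum_iu_i(y)\Big)\sum_xp(x,y)\,u_j(x).$$

At a periodic equilibrium containing $j$, the vector $u_j$ is a nonnegative fixed point of an irreducible nonnegative matrix, whose Perron root must then be one. This root increases strictly when all the birth rates increase. Hence, whatever the landscape, no species present at equilibrium dominates another.

*The spatially explicit model.* The *trade-off graph* has vertex set $S$, with an edge between two species when neither dominates the other. The undominated species are pairwise adjacent, so they lie in one component, which we denote by $S^*$.

**THEOREM 1.** *In every landscape, for every periodic initial distribution and all $x,w\in\Lambda$,*
$$\lim_{t\to\infty}P\big(\xi_t(x)\in S^*,\ \xi_t(w)\in S\setminus S^*\big)=0 .$$
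*In particular, if the trade-off graph is not connected, the community does not coexist in any landscape.*

Earlier exclusion results, for the homogeneous lattice [16] and for particular periodic environments [12, 13], give extinction of the weaker type and rely on renewal points of the dual process. Our argument is different and needs no symmetry.

The main result is that there is no other obstruction. Call a community *$\delta$-separated* if all its rates lie in $[\delta,1/\delta]$ and $|\alpha_{i,h}-\alpha_{j,h}|\ge\delta$ for all $h$ and $i\neq j$. Every community is $\delta$-separated for small $\delta$. We consider host maps such that

$$\text{each host type fills some diagonal }\{(k+m,m,0,\dots,0):m\in\mathbb Z\}.\tag{1.1}$$

The chessboard of [13] satisfies (1.1) for every $L$, with $k=0$ and $k=2L$. Let $\|\cdot\|$ be the supremum norm.

**THEOREM 2.** *Let $d\ge2$ and $0<\delta<1$, and let $H$ be a periodic host map without bare sites that satisfies (1.1). There are periodic weights, with $p(x,y)>0$ if and only if $\|x-y\|=1$, such that the following holds for every $\delta$-separated community.*

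(a) *The species in $S^*$ coexist.*

(b) *From any configuration that contains all the species in $S^*$, they all survive forever with positive probability.*

(c) *From any periodic distribution under which all the species in $S^*$ are almost surely present, and for every site $x$,*
$$\liminf_{t\to\infty}P(\xi_t(x)=j)>0\ \text{ if }j\in S^*,\qquad \lim_{t\to\infty}P(\xi_t(x)=j)=0\ \text{ if }j\in S\setminus S^* .$$

If bare sites and a longer range are allowed, dispersal can be made homogeneous. The abundances can also be prescribed.

**THEOREM 3.** *Let $d\geq1$ and assume that the trade-off graph is connected. For every probability vector $(\rho_j)_{j\in S}$ and every $\varepsilon_0>0$, there is a landscape in which $p(x,y)$ depends only on $y-x$, statements* (a)–(c) *hold and, in* (c),
$$\liminf_{t\to\infty}\frac1{|Q|}\sum_{x\in Q}P(\xi_t(x)=j)\ge\rho_j-\varepsilon_0\qquad\text{for all }j\in S .$$

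**COROLLARY.** *In every dimension, a community coexists in some landscape if and only if its trade-off graph is connected.*

*Comparison of the spatially explicit and the mean-field models.* Take $N=2$. Any finite set of points on a strictly decreasing trade-off curve has a complete trade-off graph. Two hosts therefore support any number of consumers, however similar they are and whatever the shape of the curve. No tuning of the birth rates is involved.

The rule of trade-offs fails as well. Let
$$\alpha_1=(3,2),\qquad\alpha_2=(1,3),\qquad\alpha_3=(2,1).$$
Species 1 is better than species 3 at every site, and these two alone never coexist. Together with species 2 they do, and species 3 can occupy 99% of the hosts. Since the site-by-site approximation has no such equilibrium, the effect comes from the discreteness of individuals.

This situation is typical. If the $2n$ rates are independent and uniform on $(0,1)$, the trade-off graph is the inversion graph of a uniform permutation. It is connected with probability $1-2/n+O(n^{-2})$ [2], although only about $\log n$ species are undominated.

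The landscapes in Theorems 2 and 3 are built for the purpose, and their weights are asymmetric and of very different sizes. The corollary identifies exactly what the birth rates alone can rule out. It does not give the phase diagram for the constant weights of [13], and we do not know whether the criterion is the same for symmetric weights.

The proof of Theorem 2 makes the competitors carry out an error-correcting computation. Logic gates were built from competing types on finite graphs by Ibsen-Jensen, Chatterjee and Nowak [10], in order to prove complexity bounds. Protecting a state by local error correction is familiar from the work of Toom [17] and Gács [6]. The difficulty here is that the rules are not ours to choose: the birth rates are given, and each weight acts on all species alike.

**2. Reproductive values. Proof of Theorem 1.** We compare the process with a neutral one. We show that each encounter between $S^*$ and its complement raises the expected future share of $S^*$ by a fixed amount. This share is bounded, so encounters must become rare.

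*The graphical representation.* Choose $\delta$ so that all rates lie in $[\delta,1/\delta]$. Following Harris [9], put death marks at each site at rate 1, and arrows from $x$ to $y$ at rate $p(x,y)/\delta$. Give each arrow an independent label, uniform on $[0,1/\delta]$. Species $j$ can use an arrow into $y$ if its label is at most $\alpha_{j,H(y)}$. An arrow with label at most $\delta$ can be used by all species, and is called *universal*.

*The neutral process.* We may assume that $W=S\setminus S^*$ is nonempty and, after enlarging $q$, that the initial distribution is invariant under $q\mathbb Z^d$.

Every $k\in W$ is dominated by every member of $S^*$. Indeed, $k$ is comparable with all of them and is dominated by an undominated species. If $i\succ k$ and $j\in S^*$ is adjacent to $i$, then $j\succ k$, since otherwise $i\succ k\succ j$. The claim follows because $S^*$ is connected. Therefore
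$$\gamma_h:=\max_{k\in W}\alpha_{k,h}<\min_{j\in S^*}\alpha_{j,h}\qquad\text{for all }h.$$

Call an arrow into $y$ *neutral* if its label is at most $\gamma_{H(y)}$. The *neutral process* $\zeta_t$ has two types, $+$ and $-$, which use the death marks and exactly the neutral arrows. Order the states by $-<0<+$. Let $\sigma$ map $S^*$ to $+$, $W$ to $-$, and $0$ to $0$. Then
$$\zeta_0\le\zeta_0'\ \Longrightarrow\ \zeta_t\le\zeta_t',\qquad\qquad\zeta_0\le\sigma\xi_0\ \Longrightarrow\ \zeta_t\le\sigma\xi_t .\tag{2.1}$$
The first implication holds because deaths and neutral arrows preserve the order. For the second, note that $\sigma\xi_t$ departs from the neutral dynamics only through additional births of $+$ and suppressed births of $-$.

Start the neutral process with all sites occupied. Let $m_t(y,x)$ be the probability that $x$ is occupied at time $t$ by a descendant of the particle initially at $y$. Set
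$$m_t(y)=\sum_xm_t(y,x),\qquad \nu=\lim_{t\to\infty}\sum_{x\in Q}P(\zeta_t(x)\ne0),$$
where the limit is decreasing. Species in $W$ use only neutral arrows, so their density tends to zero if $\nu=0$. We assume from now on that $\nu>0$.

**LEMMA 2.1.** *There is $c>0$ such that $m_t(y)\ge c$ for all $y\in Q$ and all integers $t\ge0$.*

PROOF. By periodicity,
$$\sum_{y\in Q}m_t(y)=\sum_{x\in Q}\sum_{y\in\Lambda}m_t(y,x)\ge\nu ,$$
so $m_t(y')\ge\nu/|Q|$ for some $y'\in Q$. Give type $+$ to the particle at $y$ and type $-$ to all others. With probability $m_1(y,y')$, the configuration at time 1 lies above the one with $+$ at $y'$ and $-$ elsewhere. By (2.1),
$$m_{t+1}(y)\ge m_1(y,y')\,m_t(y').$$
Strong connectivity gives $\min_{y,y'\in Q}m_1(y,y')>0$. Since $m_0(y)=1$, the lemma follows. □

Let $v_t(\zeta)=\sum_{x\in Q}P(\zeta_t(x)=+\mid\zeta_0=\zeta)$.

**LEMMA 2.2.** *If $\zeta\le\zeta'$ is a random pair whose law is invariant under $q\mathbb Z^d$, then for all integers $t\geq 0$,*
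$$E[v_t(\zeta')-v_t(\zeta)]\ge c\sum_{y\in Q}P(\zeta(y)=-,\ \zeta'(y)=+).$$

PROOF. Suppose that $\zeta(y)=-$ and $\zeta'(y)=+$. Then $\zeta'$ lies above the configuration with $+$ at $y$ and $-$ elsewhere, while $\zeta$ lies below the opposite configuration. By (2.1), on the event that defines $m_t(y,x)$ we have $\zeta_t(x)=-$ and $\zeta_t'(x)=+$. For fixed $x$ these events are disjoint as $y$ varies. The left-hand side is thus at least
$$\sum_{x\in Q}\sum_{y\in\Lambda}P(\zeta(y)=-,\zeta'(y)=+)\,m_t(y,x)=\sum_{y\in Q}P(\zeta(y)=-,\zeta'(y)=+)\,m_t(y),$$
and Lemma 2.1 applies. □

*Proof of Theorem 1.* For each integer $k$, run the neutral process from $\sigma\xi_k$ during $[k,k+1]$ and call the result $\zeta^k$. Then $\zeta^k\le\sigma\xi_{k+1}$. Let
$$D_k(y)=\{\zeta^k(y)=-,\ \xi_{k+1}(y)\in S^*\}.$$
For $k<t$, the Markov property gives $Ev_{t-k}(\sigma\xi_k)=Ev_{t-k-1}(\zeta^k)$. By Lemma 2.2,
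$$Ev_{t-k-1}(\sigma\xi_{k+1})-Ev_{t-k}(\sigma\xi_k)\ge c\sum_{y\in Q}P(D_k(y)).$$
The sum over $k<t$ telescopes and is at most $|Q|$. Hence $P(D_k(y))\to0$ for every $y\in\Lambda$.

Fix $x\ne w$, and let $f(t)$ be the probability in the theorem. Suppose first that there is an edge $x\to y$ with $y\ne w$. Choose a self-avoiding directed path from $w$ to $y$. Consider the event that the only death marks at, and arrows into, $x$ and the sites of this path during $[k,k+1]$ are the following, in this order:

1. a death at $y$;
2. an arrow from $x$ to $y$ that is not neutral but can be used by all of $S^*$;
3. a death at each interior site of the path;
4. a universal arrow along each successive edge of the path.

This event is independent of $\xi_k$, and its probability $c'>0$ does not depend on $k$. Together with $\xi_k(x)\in S^*$ and $\xi_k(w)\in W$, it implies $D_k(y)$. Thus $c'f(k)\le P(D_k(y))\to0$.

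If $x\to w$ is the only edge out of $x$, strong connectivity gives an edge $w\to w'$ with $w'\ne x$. With a fixed positive probability, the particle at $w$ colonizes $w'$ in one unit of time while the particle at $x$ survives. So $f(k)\to0$ follows from the result for the pair $x,w'$.

Finally, $f(\lceil t\rceil)\ge e^{-2}f(t)$, so $f(t)\to0$. □

**3. Proof of Theorem 2.** We use a block construction [1]. In this section all communities are $\delta$-separated, so that $n\le\delta^{-2}$. We write $|z|$ for the $\ell^1$ norm.

For each $z\in\mathbb Z^d$ and $j\in S^*$, the landscape will contain three distinguished sites $b,r,r'$, called the *register* $(z,j)$. A register *holds* $j$ if its sites contain no species other than $j$, and at least one of $r,r'$ is occupied. We say that *cell $z$ is healthy* if register $(z,j)$ holds $j$ for every $j\in S^*$. The main step is the following.

**PROPOSITION 3.1.** *For every $\varepsilon>0$ there are weights as in Theorem 2 and a time $T$ with the following property. For every $\delta$-separated community there are periodically placed registers and events $G(z,k)$, $z\in\mathbb Z^d$, $k\geq0$, such that:*

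(i) *$P(G(z,k))\ge1-\varepsilon$. The event $G(z,k)$ is determined by the graphical representation during $[kT,(k+1)T]$, and is independent of the family of all $G(z',k')$ with $k'\ne k$ or $|z'-z|>4$.*

(ii) *On $G(z,k)$, if cell $z$ is healthy at time $kT$, then it stays healthy until time $(k+1)T$, and at that time all cells $z'$ with $|z'-z|\le1$ are healthy.*

We first find a rule by which a healthy cell ignores its neighbors while an unhealthy cell is repaired by a healthy neighbor. We then show that the process can evaluate this rule, and finally connect the pieces.

*An absorbing rule.* We use two kinds of operations on $S\cup\{0\}$, *filters* and *priority*:
$$\psi_{h,\theta}(s)=\begin{cases}s,&\text{if }s\ne0\text{ and }\alpha_{s,h}>\theta,\\0,&\text{otherwise,}\end{cases}\qquad\qquad s\triangleright s'=\begin{cases}s,&\text{if }s\ne0,\\s',&\text{if }s=0.\end{cases}$$
Priority is associative. A *term* is an expression built from variables by these operations. A community *fits* a term if, for every filter $\psi_{h,\theta}$ in the term, all the rates $\alpha_{i,h}$ are at distance at least $\delta/4$ from $\theta$.

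For each $j$ and $h$, choose a multiple $\theta_{j,h}$ of $\delta/2$ in $[\alpha_{j,h}-3\delta/4,\ \alpha_{j,h}-\delta/4]$. The community fits these filters. Let $\phi_j$ be the composition of the $\psi_{h,\theta_{j,h}}$ over all $h$. Then
$$\phi_j(s)=s\ \text{ if }s\succeq j,\qquad\phi_j(s)=0\ \text{ otherwise},$$
where $s\succeq j$ means that $s=j$ or $s\succ j$. Let $\Sigma=(S\cup\{0\})^{S^*}$, and let $e\in\Sigma$ be the vector with $e_j=j$.

**LEMMA 3.2.** *There is a map $F:\Sigma^2\to\Sigma$, whose coordinates are terms in $\triangleright$ and the $\phi_j$, such that $F(e,y)=F(x,e)=e$ for all $x,y\in\Sigma$.*

PROOF. Let $X=\{(x,y)\in\Sigma^2:x=e\text{ or }y=e\}$. Call a function on $X$ *computable* if it is the restriction of such a term. We must show that every constant $j\in S^*$ is computable.

For $B\subseteq X$, let $[k,B]$ be the function equal to $k$ on $B$ and to $0$ elsewhere. We have
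$$[k,B]\triangleright[k,B']=[k,B\cup B'],\qquad\qquad\phi_l([k,B]\triangleright l)=[l,B^c]\ \ \text{ if }k\not\succeq l.\tag{3.1}$$

Let $U_0$ be the set of undominated species. For $j\in U_0$, the constant $j$ equals $\phi_j(x_j)\triangleright\phi_j(y_j)$ on $X$. If $|U_0|=1$, this species dominates all others, so $S^*=U_0$ and we are done. Otherwise, starting from $U=U_0$, we add one species at a time and maintain three properties:

- $U$ is connected in the trade-off graph;
- every species that dominates a member of $U$ belongs to $U$;
- the constants in $U$ are computable.

Suppose that $U\ne S^*$. Some $j'\notin U$ is adjacent to some $i\in U$. Choose $j\succeq j'$ maximal in $S\setminus U$. Then $i\not\succ j$ because $i\not\succ j'$, and $j\not\succ i$ because $j\notin U$. So $j$ is adjacent to $i$, and all species that dominate $j$ lie in $U$. It remains to compute the constant $j$.

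Let $A=\{x_j\succ j\}\subseteq X$. We claim that $[i,A^c]$ is computable.

If $|U|=2$, then $U=U_0=\{i,k\}$, and $k$ is the only species that dominates $j$. Thus $\phi_k(x_j)=[k,A]$, and the claim follows from (3.1).

If $|U|\ge3$, draw an arc from $k\in U$ to $l\in U$ whenever $k\not\succeq l$. Each trade-off edge gives arcs in both directions, so this directed graph is strongly connected. It also contains a cycle of length three. This is clear if $|U_0|\ge3$. If $|U_0|=2$, the first species $j_1$ that was added is adjacent to one member $i_1$ of $U_0$ and dominated by the other member $k_1$, and $k_1\to i_1\to j_1\to k_1$ is such a cycle. Hence any two members of $U$ are joined by walks of both parities. By (3.1), the family
$$\mathcal A=\{B\subseteq X:[k,B]\text{ is computable}\}$$
is the same for all $k\in U$, and is closed under complements and unions.

We now show that $\{x_j=k\}\in\mathcal A$ for all $k\in U$, working down the dominance order. If $k$ is undominated, then $\phi_k(x_j)=[k,\{x_j=k\}]$. Otherwise $B=\{x_j\succ k\}$ belongs to $\mathcal A$ by induction. For any $l\in U$ adjacent to $k$,
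$$\phi_k([l,B]\triangleright x_j)=[k,\{x_j=k\}].$$
Taking the union over $k\succ j$ gives $A\in\mathcal A$, which proves the claim.

Finally, consider the computable function
$$\phi_j\big([i,A^c]\triangleright y_j\big)\ \triangleright\ \phi_j(x_j)\ \triangleright\ y_j .$$
On $A$ we have $x\ne e$, so $y_j=j$ and the first of the three entries is $j$. On $A^c$ the first entry is $\phi_j(i)=0$. There, if $x_j=j$, the second entry is $j$. If $x_j\neq j$, the second entry is $0$ and the third is $j$, because $x\ne e$. The function is therefore the constant $j$. □

The last formula explains how an inferior species is protected. Species $i$ blocks the route by which immigrants reach the register of $j$, but cannot get through the filter $\phi_j$ itself. If a species better than $j$ enters the register, its higher birth rates let it pass a filter that $j$ cannot pass. This turns off the flow of $i$, and immigrants of species $j$ replace the intruder.

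By iterating $F$ we obtain the *rule*
$$\Phi(x^0,\dots,x^{2d})=F(\cdots F(F(x^0,x^1),x^2)\cdots,x^{2d}),$$
which equals $e$ whenever one of its arguments does. The terms $\Phi_j$ depend only on $n$, the dominance order and the thresholds $\theta_{j,h}$. For fixed $\delta$, only finitely many rules arise.

*Construction of the circuits.* A *circuit* is a finite acyclic directed graph with weights on its edges and hosts on its sites. Its sources are called *inputs*, and each is assigned a variable. One of the other sites is the *output*. The inputs are held at the values of their variables, while the other sites evolve by the graphical representation.

A circuit for a term $f$ is *correct at time $t$ with delay $\tau$* if, for all values of the variables and all states of the other sites at time $t-\tau$, the state of the output at time $t$ is the value of $f$. This event increases with $\tau$. The *error* of the circuit is the limit, as $\tau\to\infty$, of the probability that it fails. All estimates below, including the choice of $\tau$, are uniform over the communities that fit $f$, because the events we use involve only $\delta$ and the thresholds.

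Circuits can be composed. Suppose that $C$ is correct with delay $\tau$ with probability greater than $1-\varepsilon$. Replace each input $v$ by the output of a circuit $C_v$ with error $\varepsilon_v$. The circuit $C$ sees $v$ only at the times of the arrows from $v$ into $C$. These arrows have some finite rate $\lambda_v$ and are independent of the correctness of $C_v$. The error of the composition is therefore at most
$$P(C\text{ is not correct with delay }\tau)+\tau\sum_v\lambda_v\varepsilon_v ,\tag{3.2}$$
which is less than $\varepsilon$ once the $\varepsilon_v$ are small enough. Being a union bound, (3.2) also holds when the $C_v$ are paths that share initial segments.

**LEMMA 3.3.** (i) *A* wire, *that is, a path of given length with all weights equal to $M$, computes the identity with an error that tends to $0$ as $M\to\infty$.*

(ii) *A site that receives edges of weights $M^2$ and $M$ from two inputs $s$ and $s'$ computes $s\triangleright s'$ with an error that tends to $0$ as $M\to\infty$.*

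(iii) *For $\theta\geq\delta/2$ and $\varepsilon>0$, there is a weighted path of hosts of type $h$ that computes $\psi_{h,\theta}$ with error less than $\varepsilon$.*

PROOF. (ii) Consider the last death mark at the output before time $t$. With probability tending to 1, it is followed by a universal arrow from the first input before any arrow from the second, and by universal arrows from both inputs before time $t$. On this event the output is $s\triangleright s'$.

Before proving (i) and (iii), we make an observation on paths. Once the sites of a path have received death marks in order, from the input toward the output, every particle descends from the input. Almost surely this happens arbitrarily far in the past. For large $\tau$, the output is therefore empty if the input is. If the input is $j$, the output at time $t$ is $j$ when it is joined to the input by a space-time path that avoids death marks and uses only arrows available to $j$. It is empty otherwise.

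(i) With probability tending to 1, there is such a space-time path made of universal arrows.

(iii) The one-sided contact process, in which each site infects the next one at rate $\lambda$ and recovers at rate 1, has a critical value $\lambda_c\in(0,\infty)$ [7, 8]. Started from one site, it dies out if $\lambda<\lambda_c$. If $\lambda>\lambda_c$, it survives with positive probability, and then travels arbitrarily far. Consider the path
$$v_0\to v_1\to\cdots\to v_\ell\to w_1\to\cdots\to w_m$$
with input $v_0$ and output $w_m$. Give weight $\lambda_c/\theta$ to the edges up to $w_1$, and weight $M$ to the remaining edges. For the estimates, extend $v_\ell,v_{\ell-1},\dots,v_0$ to a half-line with the same weight. Space-time paths on this half-line, followed backward in time, form a one-sided contact process. It is supercritical if labels up to $\theta+\delta/4$ are allowed, and subcritical if only labels up to $\theta-\delta/4$ are allowed.

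Call an arrow from $v_\ell$ to $w_1$ *fruitful* if it is the end of an infinite backward path with all labels at most $\theta+\delta/4$. The fruitful arrows form a stationary ergodic point process with positive intensity. We make three choices, each of which fails with probability less than $\varepsilon/4$.

1. Choose $t_0$ so that there is a fruitful arrow in $(t-t_0,t)$.
2. Choose $m$ so that some $w_a$ has no death mark in $[t-t_0,t]$.
3. Choose $M$ so that universal arrows lead from the tip of the last fruitful arrow to $w_a$, and from there to $w_m$ at time $t$.

None of these choices depends on $\ell$. On the resulting event, every species with $\alpha_{j,h}\ge\theta+\delta/4$ is transmitted.

Now follow paths backward from $(w_m,t)$, using all arrows among the $w_a$ and labels up to $\theta-\delta/4$ elsewhere. These paths leave $\{w_1,\dots,w_m\}$ in finite time. They therefore enter $v_\ell$ finitely many times, and each entry starts a subcritical process. Almost surely only finitely many sites are visited. For $\ell$ large, $v_0$ is reached with probability less than $\varepsilon/4$. When it is not reached, no species with $\alpha_{j,h}\le\theta-\delta/4$ is transmitted. □

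We next draw circuits in the lattice, with the given hosts. Write $\langle k,m\rangle=(k+m,m,0,\dots,0)$, and call $k$ the *column* and $m$ the *row* of this site. The sites $\langle k\pm1,m\rangle$ and $\langle k,m\pm1\rangle$ are at supremum distance one from $\langle k,m\rangle$. Let $q_0$ be a period of $H$. By (1.1), any $q_0$ consecutive columns include, for each $h$, one that is filled with host $h$.

**LEMMA 3.4.** *For each term $f$ with thresholds at least $\delta/2$, there is a width $\omega(f)$ with the following property. For all $\varepsilon>0$ and all $k,m$, there is a circuit for $f$ with error less than $\varepsilon$, nearest neighbor edges and output $\langle k,m\rangle$. It lies in the columns $k,\dots,k+\omega(f)$ and in the rows $m$ and above, and each input is the highest site of the circuit in its column.*

PROOF. We use induction on $f$. For a variable, take a wire from $\langle k,m+1\rangle$ to $\langle k,m\rangle$.

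Let $f=\psi_{h,\theta}(g)$. Choose a column $k'\in(k,k+q_0]$ filled with host $h$. Run a wire along row $m$ from $\langle k',m\rangle$ to $\langle k,m\rangle$. Place a filter that runs down column $k'$ and ends at $\langle k',m\rangle$. Use its top site as the output of a circuit for $g$. We may take $\omega(f)=\omega(g)+q_0$.

Let $f=g\triangleright g'$. Make $\langle k,m\rangle$ a priority site with first input $\langle k,m+1\rangle$ and second input $\langle k+1,m\rangle$. Use the first input as the output of a circuit for $g$. Feed the second by a wire along row $m$ from $\langle k+\omega(g)+2,m\rangle$, and use that site as the output of a circuit for $g'$. We may take $\omega(f)=\omega(g)+\omega(g')+2$.

In both cases the pieces are chosen in order, starting at the output. The position of each piece is known before its accuracy has to be chosen. Lemma 3.3, the induction hypothesis and (3.2) then keep the error below $\varepsilon$. □

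*Construction of the landscape.* Fix a rule $\Phi$. Its *network* has the following parts.

For each $z\in\mathbb Z^d$ and $j\in S^*$, there is a copy of a circuit for $\Phi_j$, with output $o$, followed by the register $(z,j)$. The weights of the register are
$$p(o,b)=\eta,\qquad p(b,r)=K^2,\qquad p(r,r')=p(r',r)=K .$$
In cell $z$, the $2d+1$ arguments of $\Phi$ stand for the cells $z'$ with $|z'-z|\le1$, so each variable stands for a register. From the site $r$ of each register grows a finite tree of wires, directed away from $r$. Its leaves are the inputs whose variable stands for that register. A register, its circuit and its tree *belong* to the cell of the register.

The networks of all the finitely many rules can be drawn periodically and disjointly in $\mathbb Z^d$. Take $q$ to be a large multiple of $q_0$. Put the circuits of cell $0$, given by Lemma 3.4, in well separated regions of the plane, with each register just below its output. Translate them by $qz$ to obtain cell $z$. Each input and each site $r$ can be reached from outside its region. For $q$ large there is room to route the trees around these regions with only isolated crossings. At a crossing, the two wires use the two diagonals of a unit square, so they share no site.

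Once this layout is fixed, we choose the weights of the trees. By (3.2), if they are large enough, each circuit still satisfies its error bound when it is extended along the trees back to the sites $r$. From now on, the circuit of a register means this extended circuit.

Finally, each ordered pair of neighbors that is not an edge of a network receives a small *background* weight $\kappa>0$.

*Invading the neighboring cells.* We are now ready to prove the block estimate.

PROOF OF PROPOSITION 3.1. Fix a community and consider the network of its rule. We define $G(0,0)$, and obtain the other events by translation. Let $Z_i=\{z:|z|\le i\}$.

The arrows from $o$ to $b$ are the *samples* of a register. Set $T=a\delta/\eta$, so that each register has a Poisson number of samples in $[0,T]$ with mean $a$. A sample is *effective* if it is universal and if, during the next unit of time, the register has exactly three death marks, at $r$, $r'$ and $b$ in this order. This has probability $c_0=\delta^2e^{-3}/6$. The *slow times* of a register are $0$, $T$, its samples, its death marks and the times of the arrows from $r$ into its tree.

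For $\tau\geq1$, let $G(0,0)$ be the event that the following hold in $[0,T]$.

1. The samples of all registers in $Z_2$, together with the times $0$ and $T$, are more than $2\tau$ apart.
2. For each register in $Z_2$, time $0$ and each of its samples are followed within time $\tau$ by a death at $b$ and then a death at $r$.
3. Each register in $Z_1$ has an effective sample.
4. At each sample of a register in $Z_1$, its circuit is correct with delay $\tau$.
5. For each register in $Z_2$, each interval between consecutive slow times contains universal arrows $b\to r$, $r\to r'$ and $r'\to r$. The first universal arrow $b\to r$ in the interval precedes all arrows between $r$ and $r'$.
6. No background arrow points to a site that belongs to a cell in $Z_2$.

This event involves only death marks at, and arrows into, sites that belong to cells in $Z_2$. This gives the independence in (i).

There are at most $C=5^d\delta^{-2}$ registers in $Z_2$. We choose the parameters in the following order, so that each condition contributes less than $\varepsilon/6$ to the probability of failure.

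- Given sample times that satisfy condition 1, the samples are effective independently. So condition 1 holds and condition 3 fails with probability at most $Ce^{-c_0a}$. This determines $a$.
- Choose the circuits, the layout and the weights of the trees so that all errors are less than $\varepsilon/(6Ca)$. The samples of a register are independent of the correctness of its circuit. Taking $\tau$ large then controls conditions 2 and 4.
- Take $\eta$ small. The number of samples keeps the same law while $T\to\infty$, which controls condition 1.
- The law of the slow times does not depend on $K$, so taking $K$ large controls condition 5.
- Take $\kappa$ small to control condition 6.

The same choices serve for all rules and all communities. This proves (i).

To prove (ii), work on $G(0,0)$. By conditions 5 and 6, a register in $Z_2$ does two things between consecutive slow times. First, if $r$ is empty, it copies $b$. Then, if exactly one of $r,r'$ is empty, it copies the other. Write the state of a register in the order $(b,r,r')$. We deduce three facts.

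(A) A register that holds $j$ continues to hold $j$ as long as its samples find $o$ in state $j$. Moreover, $r$ and $r'$ are in state $j$ just before each later slow time.

(B) After a death at $b$ followed by a death at $r$, with no sample in between, the register reaches a state $(0,s,s)$ with $s\in S\cup\{0\}$. It is in this same state just before each later slow time, up to and including its next sample.

(C) If a register in state $(0,s,s)$ takes an effective sample while $o$ is in state $j$, then $b$, $r$ and $r'$ all acquire species $j$. The register then holds $j$.

Assume that cell $0$ is healthy at time $0$. We show by induction over the sample times that every sample of a register $(z,j)$ with $z\in Z_1$ finds $o$ in state $j$.

Let $t$ be such a sample. By the induction hypothesis and (A), cell $0$ is healthy up to time $t$. By conditions 1 and 2 and by (B), for each register in $Z_2$ all the arrows from $r$ into its tree during $[t-\tau,t]$ find $r$ in the same state. The circuit of $(z,j)$ therefore evolves during this interval as if its inputs were constant, and the values supplied by cell $0$ form the vector $e$. By condition 4, the state of $o$ at time $t$ is the value of $\Phi_j$ at arguments one of which is $e$. This value is $j$, which completes the induction.

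By (A), cell $0$ is healthy throughout $[0,T]$. By condition 3 and (A)–(C), all cells in $Z_1$ are healthy at time $T$. □

*Proof of Theorem 2.* Call $(z,k)$ *open* if $G(z,k)$ occurs. For $B\subseteq\mathbb Z^d$, write $B\to(z,k)$ if there are open sites $(z_0,0),\dots,(z_k,k)$ with $z_0\in B$, $z_k=z$ and $|z_{i+1}-z_i|\le1$. Suppose that the cells in $B$ are healthy at time $0$ and that $B\to(z,k)$. By Proposition 3.1, cell $z$ is then healthy throughout $[kT,(k+1)T]$.

By [15], the open sites dominate an independent field whose density tends to 1 as $\varepsilon\to0$. We use the following standard consequences of the contour estimate and the complete convergence theorem for oriented percolation [4, 5], applied along a self-avoiding path of cells. For every $\varepsilon'\in(0,1)$, if $\varepsilon$ is small enough, then an infinite open path starts at $(0,0)$ with positive probability and, for every infinite $B$ and every $z$,
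$$\liminf_{k\to\infty}P(B\to(z,k))\ge1-\varepsilon',\tag{3.3}$$
$$\lim_{R\to\infty}\ \liminf_{k\to\infty}P\big(B\to(z',k)\text{ for some }|z'|\le R\big)=1.\tag{3.4}$$
Fix such an $\varepsilon$ and the corresponding weights.

(b) Select one particle of each species in $S^*$. A particle can be moved to a neighboring site by a death there, a universal arrow, and a death at its old site. Since $d\ge2$, finitely many particles can be moved in this way, one at a time and without collisions, to any prescribed distinct sites. So a prescribed finite sequence of marks, with no other death marks at or arrows into the sites involved, makes cell $0$ healthy at time $T$. This has positive probability, and (b) follows by percolation.

(c) Almost surely, some box $[-m,m]^d$ initially contains all the species in $S^*$. By the Poincaré recurrence theorem, infinitely many of its translates by $q\mathbb Z^d$ then do so too. For each translate, the event described in (b) produces a nearby healthy cell, with a probability bounded below in terms of $m$. These events are independent for distant translates. Hence infinitely many cells are healthy at time $T$, almost surely. We apply the percolation comparison from that time on.

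By (3.3), cell $0$ is healthy at time $t$ with a probability whose lower limit is at least $1-\varepsilon'$. From a healthy cell $0$, a species $j\in S^*$ reaches $x$ in one unit of time with a probability bounded below. This proves the first half of (c). For $j\in S\setminus S^*$,
$$P(\xi_t(x)=j)\le P\big(\xi_t(y)\notin S^*\text{ for all }\|y\|\le R\big)+\sum_{\|y\|\le R}P\big(\xi_t(y)\in S^*,\ \xi_t(x)=j\big).$$
The sum tends to $0$ by Theorem 1. By (3.4), the upper limit of the first term tends to $0$ as $R\to\infty$. This proves the second half.

(a) Let $\mu$ be a limit point of the time averages of the laws in (c). It is periodic, and it is stationary by the Feller property. It gives positive probability to the cylinder event that cell $0$ is healthy, and hence to the event $E$ that all the species in $S^*$ are present. An absent species never reappears, so $\mathbb 1_E(\xi_t)$ is nonincreasing in $t$. Under $\mu$ it is therefore almost surely constant. It follows that $\mu(\,\cdot\mid E)$ is a periodic stationary distribution. □

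**4. Proof of Theorem 3.** Choose $\delta$ so that the community is $\delta$-separated. Here $S^*=S$. Build the network of its rule as an abstract graph, with circuits obtained from Lemma 3.3 and (3.2). Join each input to the appropriate site $r$ by a wire of length one. Hosts outside the filters are arbitrary.

To the tree of each register $(z,j)$, add $\lfloor\rho_jD\rfloor$ further leaves. Join each of them to $r$ by a wire of length one with error less than $\varepsilon$. Take $D$ so large that, for every $j$, these leaves make up a fraction at least $\rho_j-\varepsilon$ of the cell.

Number the sites of a cell from $1$ to $m$, and denote site $u$ of cell $z$ by $(z;u)$. Every edge of the network joins some $(z;u)$ to some $(z';u')$ with
$$u\ne u'\qquad\text{and}\qquad|z-z'|\le1.\tag{4.1}$$
Give the background weight $\kappa$ to all the other ordered pairs that satisfy (4.1). Choose $\tau,\eta,K,\kappa$ as in the proof of Proposition 3.1, with $\tau$ also large enough that each new wire is correct with probability at least $1-\varepsilon$.

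Apart from the layout, the proof of Theorem 2 used the geometry of $\mathbb Z^d$ only to move $n$ particles to prescribed sites. This is possible here because $m\ge4n$ and all the pairs in (4.1) are edges. So (a)–(c) hold as soon as the graph is realized as a landscape.

To realize it, let $q=2^{m+2}$ and place $(z;u)$ at $qz+(2^u,0,\dots,0)$. Leave all other sites bare. For $u\ne u'$, the displacement
$$q(z'-z)+(2^{u'}-2^u,0,\dots,0)$$
is not in $q\mathbb Z^d$, and it determines $u$, $u'$ and $z'-z$. We can therefore define $p$ as a function of the displacement alone, equal to the weight of the corresponding edge if there is one and to $0$ otherwise. The graph induced on $\Lambda$ is exactly the one constructed above.

It remains to bound the abundances. Let $x$ be one of the added leaves of register $(z,j)$, and let $t\in[kT,(k+1)T]$. Suppose that cell $z$ is healthy at time $(k-1)T$ and that $G(z,k-1)$ and $G(z,k)$ occur. Since $\tau<T$, fact (A) and condition 6 show that every arrow into $x$ during $[t-\tau,t]$ comes from $r$ and finds it in state $j$. Thus $\xi_t(x)=j$ if the wire is correct at time $t$. By (3.3),
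$$\liminf_{t\to\infty}P(\xi_t(x)=j)\ge1-\varepsilon'-3\varepsilon .$$
Averaging over $Q$ gives a lower limit of at least $\rho_j-\varepsilon'-4\varepsilon$. This exceeds $\rho_j-\varepsilon_0$ when $\varepsilon'$ and $\varepsilon$ are small. □
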